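\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{\bf THEOREM}
\newtheorem{coro}[theo]{\bf COROLLARY}
\newtheorem{lem}{\bf LEMMA}[section]
\newtheorem{pro}[lem]{\bf PROPOSITION}
\newtheorem{rem}[lem]{\bf REMARK}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\LL{{\mathcal L}}
\def\ep{\varepsilon}
\def\one{{\bf 1}}
\def\tr{{\rm tr}_g}
\def\no{\noindent}
\def\Box{\hfill\rule{2.5mm}{2.5mm}}
\newcommand{\step}[1]{\medskip\noindent - {\it #1}}

\begin{document}

\title{Generic blow-up rate at all non-characteristic points for super-conformal wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the focusing wave equation with a power between the conformal and the Sobolev exponents, blow-up at a non-characteristic point is conjectured to occur at the rate of the associated ODE. In dimensions 2 and 3, we prove that the ODE exponent is the correct one at every non-characteristic point, for almost every initial data. On any line of data obtained by adding a multiple of a positive function to the initial velocity, the possible exceptions form a set of Hausdorff dimension zero. There is no assumption of size, sign or symmetry. In all dimensions and for all data, we show that the ODE rate for the $L^2$ norm implies the ODE rate in the energy space. This gives the exact rate for nonnegative solutions up to dimension 5. The proofs rest on a multiscale study of the regions where energy travels faster than light.
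\end{abstract}

\section{\bf Introduction}

We are interested in the rate at which real-valued solutions of
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
\partial_t^2u=\Delta u+|u|^{p-1}u,\\[1mm]
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_{loc}(\R^N)\times L^2_{loc}(\R^N)
\end{array}\right.
\end{equation}
become singular. Throughout the paper, $N\ge2$ and
\begin{equation}\label{range}
p_c=1+\frac4{N-1}<p<p_S=1+\frac4{N-2}\qquad(p_S=\infty\ \mbox{ if }N=2).
\end{equation}

Since $p<p_S$, the local theory in the energy space and the finite speed of propagation provide a maximal solution. If it is not global, its domain is $D_u=\{(t,x)\,|\,0\le t<T(x)\}$ for some $1$-Lipschitz function $T$. A point $x_0$ is {\it non-characteristic} if, for some $\delta_0\in(0,1)$,
\begin{equation}\label{nc}
T(x)\ge T(x_0)-\delta_0|x-x_0|\quad\mbox{for all }x\in\R^N .
\end{equation}
Writing $\tau=T(x_0)-t$, we compare $u$ with the solution $\kappa_0\tau^{-2/(p-1)}$ of $u''=u^p$ by means of
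\[
\M_{x_0}(t)=\tau^{\frac2{p-1}-\frac N2}\Big(\|u(t)\|_{L^2(B(x_0,\tau))}+\tau\|(\partial_tu,\nabla u)(t)\|_{L^2(B(x_0,\tau))}\Big).
\]
At a non-characteristic point, the local theory gives $\M_{x_0}(t)\ge\ep_0>0$ (see \cite[Remark 1.1]{HZ13}). The question is whether $\M_{x_0}$ is bounded from above.

\medskip

Here is what is known. For $1<p\le p_c$, the answer is positive. This is the theorem of Merle and Zaag \cite{MZ03,MZ05a,MZ05b}, which followed the work of Antonini and Merle \cite{AM} on positive solutions. In the range \eqref{range}, consider
\[
\mathcal I(t)=\int_t^{\frac{t+T(x_0)}2}\!\int_{B(x_0,T(x_0)-t')}\big(|\partial_tu|^2+|\nabla u|^2\big)\,dx\,dt' .
\]
At a non-characteristic point, Killip, Stovall and Vi\c san \cite{KSV} proved that $\mathcal I$ is bounded. Hamza and Zaag showed in \cite{HZ13} that $\mathcal I\to0$, and in \cite{HZ24} that $\mathcal I=O(|\log\tau|^{-k})$ for every $k$. The ODE rate, which they conjecture in \cite{HZ24}, would give $\mathcal I=O(\tau^{2\eta})$ with $2\eta=N-1-\frac4{p-1}>0$. Thus a full power of $\tau$ is missing. The ODE rate is known for data close to the ODE solution \cite{DS,O}. Kaabi \cite{K} recently obtained it under the assumption that the solution stays close to multiples of the explicit self-similar profiles, and records the general problem as open.

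\medskip

Our main result recovers the missing power in dimensions 2 and 3, at all non-characteristic points at once, for almost every data.

\begin{theo}\label{t1}{\bf (Generic blow-up exponent).}
Let $N\in\{2,3\}$ and $(u_0,u_1)\in H^1_{loc}\times L^2_{loc}$, and let $u_*$ be a positive continuous function on $\R^N$. Denote by $u_\lambda$ the solution with data $(u_0,u_1+\lambda u_*)$. There is a set $\mathcal Z\subset\R$ of Hausdorff dimension zero with the following property. If $\lambda\notin\mathcal Z$ and $x_0$ is any non-characteristic point of $u_\lambda$, then for every $\ep>0$ there is $K$ such that
\begin{equation}\label{main}
\ep_0\le\M_{x_0}(t)\le K\,(T(x_0)-t)^{-\ep}\qquad\mbox{for $t$ close to $T(x_0)$.}
\end{equation}
\end{theo}

For arbitrary data and in any dimension, we reduce the conjecture to an estimate which involves no derivative of $u$.

\begin{theo}\label{t2}{\bf (The $L^2$ norm determines the blow-up rate).}
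Let $N\ge2$, and let $x_0$ satisfy \eqref{nc}. Assume that for some $R\in(1,1/\delta_0)$,
\begin{equation}\label{L2}
\int_r^{2r}\!\int_{B(x_0,R\tau)}u^2(T(x_0)-\tau,x)\,dx\,d\tau=O\big(r^{N+1-\frac4{p-1}}\big)\quad\mbox{as }r\to0 .
\end{equation}
Then $\M_{x_0}(t)$ stays bounded as $t\to T(x_0)$.
\end{theo}

\begin{coro}\label{c3}{\bf (Exact rate under a one-sided bound).}
Let $2\le N\le5$, and let $x_0$ satisfy \eqref{nc}. Assume that $u\ge-C\tau^{-2/(p-1)}$ for $|x-x_0|<R\tau$ and $\tau$ small, where $R\in(1,1/\delta_0)$. Then $\M_{x_0}(t)$ stays bounded. In particular, nonnegative solutions blow up at the ODE rate at every non-characteristic point. For $N\le3$, this applies to all data whose free evolution is nonnegative.
\end{coro}

\begin{rem}
i) Estimate \eqref{main} gives $c\,\tau^{2\eta}\le\mathcal I(t)\le C_\ep\tau^{2\eta-\ep}$. It holds for Lebesgue almost every $\lambda$, hence for a dense set of data. The set $\mathcal Z$ depends neither on $x_0$ nor on $\delta_0$.\\
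ii) We do not prove the full conjecture. We do not know whether $\mathcal Z$ can be taken empty, whether $\ep=0$ is allowed in \eqref{main}, or whether Theorem \ref{t1} holds for $N\ge4$. Characteristic points are not considered.
\end{rem}

Our proof uses the local conservation of energy and momentum in place of a Lyapunov functional. Put
\[
d=N+1,\qquad q=\frac{2(p+1)}{p-1},\qquad\alpha=q-N=1-2\eta .
\]
Condition \eqref{range} means exactly that $0<\alpha<1$. We write $z=(t,x)\in\R^d$ and $\partial=(\partial_t,\nabla)$. Euclidean balls of $\R^d$ are denoted by $\B(z,\rho)$, and $\B_\rho=\B(0,\rho)$. For a set $A$ and a ball $\B=\B(z,\rho)$, let
\[
e=|\partial u|^2+|u|^{p+1},\qquad e(A)=\int_Ae,\qquad \E(\B)=\rho^{q-d}e(4\B).
\]
The quantity $\E$ is invariant under the scaling $u\mapsto\rho^{2/(p-1)}u(z+\rho\,\cdot)$. A {\it solution on a ball} is, up to this scaling, a solution of \eqref{eq} whose domain contains the closed ball in its interior.

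Let $g={\rm diag}(-1,1,\dots,1)$, and let $\NN=\{(1,\vartheta)\,|\,|\vartheta|=1\}$ be the set of normalized null vectors. The stress-energy tensor is the bilinear form
\[
S(X,Y)=(X\cdot\partial u)(Y\cdot\partial u)-g(X,Y)\Big(\frac{|\nabla u|^2-|\partial_tu|^2}2-\frac{|u|^{p+1}}{p+1}\Big).
\]
For the linear equation, $S(X,L)\ge0$ whenever $X,L\in\NN$. This is the dominant energy condition, and it prevents energy from entering a backward light cone. The ODE solution has an energy norm of order $\tau^{-\alpha/2}$ in the cone, so any faster blow-up requires an inflow of energy, and this condition must fail.

We call {\it cutoff for $\B=\B(z,\rho)$} a Lipschitz function $\chi$ vanishing outside $\B$, with $0\le\chi\le1$ and $|\partial\chi|\le4/\rho$. We say that $\B$ is {\it $\ep$-superluminal} if $u$ is a solution on $4\B$ and
\begin{equation}\label{sl}
\int\chi\,S(X,L)<-\ep\,e(4\B)\quad\mbox{for some $X,L\in\NN$ and some cutoff $\chi$ for $\B$.}
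\end{equation}
For $N\le3$, we denote by $G\ge0$ the forward fundamental solution of $\partial_t^2-\Delta$. Both theorems come from the following description of superluminal balls with large energy.

\begin{pro}\label{pro}{\bf (Superluminal balls are massive and unstable).}
Let $\ep>0$. Assume that $\B_1$ is $\ep$-superluminal, and put $E=e(\B_4)$.\\
i) If $E$ is large enough, depending on $\ep$, then $\int_{\B_1}u^2\ge\frac\ep8E^{\alpha/4}$.\\
ii) Let $N\le3$ and $c_0,M>0$. If $E$ is large enough, depending on $\ep,c_0,M$, then every measurable $v$ such that
\begin{equation}\label{super}
v\ge1\quad\mbox{and}\quad v\ge c_0\,G*\big(\one_{\B_4}|u|^{p-1}v\big)\quad\mbox{a.e. in }\B_4
\end{equation}
satisfies $\int_{\B_2}|u|^{p-1}v\ge E^M$.
\end{pro}

The mechanism is the following. Because $p>p_c$, an average of $S$ over a region of large energy can violate the dominant energy condition only if it has rank at least 3. Since $S$ is divergence free, the energy responsible for \eqref{sl} is then spread over at least three space-time dimensions, at nearly all scales. Because $p<p_S$, this limits the amplitude of $u$ and gives i). It also makes $|u|^{p-1}$ a potential which amplifies positive perturbations as many times as we wish, and this is ii). Hence only a tiny interval of parameters $\lambda$ can produce such a ball at a given place.

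Several ideas are borrowed. The link between the rank of a divergence-free measure and its dimension is due to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. We need a version over finitely many scales. We prove it by separating flat from non-flat scales, as in the work of Ayoush, Stolyarov and Wojciechowski \cite{ASW,St}, and by adding up the gains over the scales, as in \cite{HS}. The comparison principle for $N\le3$ was used by Caffarelli and Friedman \cite{CF}. The passage from fast separation in a monotone family to a generic statement follows the scheme of Figalli, Ros-Oton and Serra \cite{FRS} for the obstacle problem.

\medskip

Section 2 contains the proof of Proposition \ref{pro}. The two theorems and the corollary are derived from it in Section 3. All constants may depend on $N$ and $p$.

\section{\bf Superluminal flow of energy and an instability criterion}

The proof of Proposition \ref{pro} has three parts:
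\begin{itemize}
\item In subsection 2.1, we collect local estimates and an algebraic lemma.
\item In subsection 2.2, we locate the set which carries a negative flux, and obtain i).
\item In subsection 2.3, we propagate a perturbation through a chain of such sets, and obtain ii).
\end{itemize}

\subsection{Local estimates}

Put $D\zeta=(\partial_t\zeta,-\nabla\zeta)$ and $\LL=|\nabla u|^2-|\partial_tu|^2-|u|^{p+1}$. Let $\zeta$ be Lipschitz with compact support in the interior of $D_u$. Multiplying the equation by $\zeta X\cdot\partial u$ and by $\zeta u$, we get
\begin{equation}\label{cons}
\int S(X,D\zeta)=0\quad\mbox{for every constant vector }X,
\end{equation}
\begin{equation}\label{lag}
\Big|\int\zeta\LL\Big|\le\int|\partial\zeta|\,|u|\,|\partial u|\le\int|\partial\zeta|\,e^{1-\frac1q}.
\end{equation}
As usual, these identities hold by approximation for the solutions given by the local theory. For a Lipschitz vector field $X$, \eqref{cons} gives $|\int S(X,D\zeta)|\le C\int|\zeta||\partial X|e$.

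With $P=\partial u\otimes\partial u$ and $\mu=|u|^{p+1}$, we have
\begin{equation}\label{form}
S=P-\frac\mu q\,g-\frac{\LL}2\,g,\qquad\LL=\tr P-\mu .
\end{equation}
Recall the linear dominant energy condition: if $P$ is a nonnegative quadratic form, then $P(X,Y)-\frac12(\tr P)g(X,Y)\ge0$ for all future causal $X,Y$. Consequently,
\begin{equation}\label{low}
S(X,Y)\ge-Y^0|u|^{p+1}\quad\mbox{if $X\in\NN$ and $Y$ is future causal.}
\end{equation}

We call {\it null phase} a function $\varphi\in C^2(\B_4)$ such that $D\varphi\in\NN$ and $|\partial^2\varphi|\le1$ everywhere. Note that $S(D\varphi,D\varphi)=(D\varphi\cdot\partial u)^2\ge0$.

\begin{lem}\label{morrey}
Let $u$ be a solution on $\B_4$. For every null phase $\varphi$ and every interval $I$,
\begin{equation}\label{flux}
\int_{\B_3\cap\{\varphi\in I\}}S(D\varphi,D\varphi)\le C|I|\,e(\B_4).
\end{equation}
Moreover, $e(\B_r)\le Cr\log(8/r)\,e(\B_4)$ for $0<r\le4$.
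\end{lem}

\no{\it Proof}: Fix $\chi\in C_c^\infty(\B_4)$ with $\chi\ge0$ and $\chi=1$ on $\B_3$. Take $X=D\varphi$ and $\zeta=\chi H(\varphi)$, where $H'=\one_I$ and $0\le H\le|I|$. This gives \eqref{flux}. Applying \eqref{flux} to $d$ linear phases whose vectors $D\varphi$ span $\R^d$, we find that
\[
\int_{\B_r}|\partial u|^2\le Cr\,e(\B_4)\quad\mbox{for }0<r\le4.
\]
To bound the potential term, we may assume that $r\le1$. Let $\zeta=rt(r^2+|z|^2)^{-1/2}$. Then $|\zeta|\le r$, $|\partial\zeta|\le Cr/(r+|z|)$ and $\partial_t\zeta\ge0$ everywhere, and $\partial_t\zeta\ge c$ on $\B_r$. Using \eqref{cons} with $X=\partial_t$ and the function $\chi\zeta$, we get
\[
\int_{\B_r}|u|^{p+1}\le C\int_{\B_4}\frac{r}{r+|z|}|\partial u|^2+Cr\,e(\B_4).
\]
A dyadic decomposition of the last integral ends the proof. \Box

\begin{lem}\label{point}
There are $C,\sigma_0>0$ such that, if $u$ is a solution on $\B_4$ and $e(\B_4)\le K$ with $K\ge1$, then
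\[
\sup_{|t|\le1}\int_{|x|<1}\big(|\partial u|^2+u^2\big)dx+\int_{\B_1}|u|^{p+1+\sigma_0}\le CK^C .
\]
\end{lem}

\no{\it Proof}: Let $z=(t,x)$ with $|t|,|x|\le1$. By Lemma \ref{morrey}, $r^{q-d}e(\B(z,8r))\le Cr^{\alpha/2}K$ for small $r$. This is as small as we wish if $r=cK^{-2/\alpha}$ with $c$ small. Rescale $\B(z,8r)$ to $\B_8$. At some time in $(-2,-1)$, the rescaled solution is small in $H^1\times L^2(B(0,5))$. By the local theory and the finite speed of propagation, its norm in $H^1\times L^2(B(0,1))$ at time $0$ is at most 1. Scaling back and covering the unit ball by $Cr^{-N}$ balls of radius $r$, we bound the first term by $Cr^{-q}$. The second term is then controlled by the Sobolev embedding, since $p<p_S$. \Box

\medskip

Let $\mathcal C$ be the set of the forms $P-\frac\mu qg$ with $P\ge0$ and $\mu=\tr P\ge0$. In view of \eqref{form}, it contains the averages of $S$ for which the average of $\LL$ vanishes. The next lemma is the reason why we need $p>p_c$.

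\begin{lem}\label{alg}
Let $S_0\in\mathcal C$ and $X,L\in\NN$ satisfy $S_0(X,L)<0$. Then $S_0(L,L)>0$ and $S_0$ has rank at least 3. Moreover, the $g$-orthogonal space $\Pi$ of $\ker S_0$ contains a timelike vector, as well as $X',L'\in\NN$ such that $S_0(X',L')<0$.
\end{lem}

\no{\it Proof}: By the linear dominant energy condition, $\mu>0$. If $S_0(L,L)=P(L,L)$ vanished, we would have $P(L,\cdot)=0$, hence $S_0(X,L)=-\frac\mu qg(X,L)\ge0$. Thus $S_0(L,L)>0$.

If $Y\in\ker S_0$, then $P(Y,\cdot)=\frac\mu qg(Y,\cdot)$. If in addition $g(Y,Y)\le0$, then $P(Y,Y)=0$, so $P(Y,\cdot)=0$ and $Y=0$. Therefore $\ker S_0$ is spacelike and $\Pi$ contains a timelike vector. Let $\Pi'\supset\Pi$ be a subspace of dimension at least 2. The $g$-orthogonal projections of $X$ and $L$ on $\Pi'$ are future causal, so they are nonnegative combinations of elements of $\NN\cap\Pi'$. Since the projection does not change $S_0(X,L)$, there are $X',L'\in\NN\cap\Pi'$ with $S_0(X',L')<0$. These two vectors are distinct, as $S_0(L',L')\ge0$.

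If $\dim\Pi\le2$, we can take $\dim\Pi'=2$. Then $\tr S_0=2S_0(X',L')/g(X',L')>0$. But $\tr S_0=\mu(1-d/q)<0$, because $p>p_c$. Hence $\dim\Pi\ge3$, and we take $\Pi'=\Pi$. \Box

\subsection{The set which carries a negative flux}

In view of subsection 2.3, we consider the flux through the level sets of a function $\psi$ which is only Lipschitz.

\begin{pro}\label{key}
For every $\ep>0$, there are $\theta,C_*,E_*>0$ with the following property. Let $u$ be a solution on $\B_4$, let $E\ge\max(e(\B_4),E_*)$ and $X,L\in\NN$, and let $\chi$ be a cutoff for $\B_1$. Let $\psi$ be Lipschitz on $\B_4$, put $\omega=\partial_t\psi$, and assume that
\[
|\nabla\psi|\le\omega\le1,\qquad|D\psi-\omega L|\le\theta,\qquad\int\chi\,S(X,D\psi)\le-\ep E .
\]
Then there is a measurable set $A\subset\B_1$ such that
\begin{equation}\label{A1}
\int_A\omega|u|^{p+1}\ge\frac\ep8E,\qquad\qquad|u|^{p-1}\le E^{1-\frac\alpha4}\ \mbox{ on }A,
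\end{equation}
and, for every null phase $\varphi$ with $|D\varphi-L|\le\theta$ and every interval $I$,
\begin{equation}\label{A2}
\int_{A\cap\{\varphi\in I\}}|u|^{p+1}\le C_*|I|\,E .
\end{equation}
\end{pro}

Taking $\psi$ linear with $D\psi=L$, we see that \eqref{A1} implies part i) of Proposition \ref{pro}.

\medskip

\no{\it Proof}: The parameters will be fixed in the following order:
\[
\ep\ \longrightarrow\ \ep_1,\ep_2,n_1,K\ \longrightarrow\ b\ \longrightarrow\ m,\theta\ \longrightarrow\ n_2,J,K_1,R_0\ \longrightarrow\ C_*,E_* .
\]
Here $b$ and $m\ge2$ are large integers. Until Step 8, the constants $C$ and $c$ depend at most on $\ep$.

Put $\hat e=\one_{\B_4}(e+E)$, $\hat S=\one_{\B_4}S$ and $h=\chi S(X,D\psi)$. Then $\int\hat e\le C_0E$ and $|\hat S|+|h|\le C_0\hat e$. With $|z|_1=\sum|z_i|$, define for $j\ge1$
\[
\rho_j=b^{-j},\qquad\phi_j(z)=(2\rho_j)^{-d}\exp(-|z|_1/\rho_j),\qquad\phi_{j,z}=\phi_j(\cdot-z),
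\]
\[
e_j=\phi_j*\hat e,\qquad h_j=\phi_j*h,\qquad S_j=\phi_j*\hat S,\qquad\bar S_j=S_j/e_j,\qquad\E_j=\rho_j^qe_j .
\]
We use this kernel because $|\partial_i\phi_j|\le\phi_j/\rho_j$. If $U^{(j)}$ is the $\rho_j$-neighborhood of a set $U$, we have
\begin{equation}\label{harn}
e_j(y)\le\exp(|y-z|_1/\rho_j)\,e_j(z),\qquad e_{j+1}\le b^de_j,\qquad\hat e(U)\le C\int_{U^{(j)}}e_j .
\end{equation}
Since $e_j\ge cE$ on $\B_2$, we also have
\begin{equation}\label{tail}
\int_{\R^d\setminus\B_2}\phi_{j,z}\,\hat e\le C\rho_j^3\,e_j(z)\quad\mbox{for }z\in\B_1 .
\end{equation}
We fix $\zeta_0\in C_c^\infty(\B_3)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $\B_2$. By a {\it $\rho$-net} of a set, we mean a maximal $\rho$-separated subset.

\step{Step 1: Decay of $\E_j$.}
Outside $\B(z,\rho_j)$, we have
\begin{equation}\label{out}
\phi_{j+1,z}\le b^d\exp(1-b)\,\phi_{j,z}.
\end{equation}
For $z\in\B_2$ and $1\le k\le b$, Lemma \ref{morrey} gives $\hat e(\B(z,k\rho_{j+1}))\le C\frac kb(\log b)\rho_j^de_j(z)$. Summing with the weights $\exp(-k)$, we get $e_{j+1}(z)\le Cb^{d-1}(\log b)e_j(z)$. Since $q-d+1=\alpha>0$, we obtain for large $b$
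\begin{equation}\label{mono}
\E_{j+1}\le\tfrac12\E_j\quad\mbox{on }\B_2 .
\end{equation}
Given $K'>0$, put $\Psi_j=\min(\E_j/K',K'/\E_j)^{1/2}$. By \eqref{mono} and \eqref{harn},
\begin{equation}\label{psi}
\sum_j\Psi_j\le C\ \mbox{ on }\B_2,\qquad\Psi_j(z)\le\exp(|y-z|_1/2\rho_j)\,\Psi_j(y).
\end{equation}
It follows that $\sum_j\int_{\B_{3/2}}\phi_j(z-y)\Psi_j(z)dz\le C$ for $y\in\B_2$. The same bound holds for $y\notin\B_2$, by the decay of $\phi_j$. Hence $\sum_j\int_{\B_{3/2}}e_j\Psi_j\le CE$. As $\rho_j^{-q}\le e_j\Psi_j/K'$ wherever $\E_j\ge K'$, we get
\begin{equation}\label{pack}
\sum_j\rho_j^{-q}\,\big|\{z\in\B_{3/2}\,|\,\E_j(z)\ge K'\}\big|\le CE/K'\quad\mbox{for all }K'>0 .
\end{equation}

\step{Step 2: Points where the flux is negative at nearly all scales.}
We use a smooth form of the filling argument behind Hopf's maximal ergodic lemma. Let $\ep_1=\ep/(2C_0)$ and $U_j=\{h_j\ge-\ep_1e_j\}$. Define $W_0=1$ and
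\[
\pi_j=\tfrac12\phi_j*(\one_{U_j}W_{j-1}),\qquad W_j=W_{j-1}-\pi_j .
\]
We claim that $W_j>0$ and $|\partial_iW_j|\le4W_j/\rho_j$. If this holds for $j-1$, then $\phi_j*W_{j-1}\le(1-4/b)^{-d}W_{j-1}\le\frac43W_{j-1}$. So $\pi_j\le\frac23W_{j-1}$ and $W_j\ge\frac13W_{j-1}$, and then $|\partial_iW_j|\le(\frac{12}b+2)W_j/\rho_j$. This proves the claim.

Let $W=\lim W_j=1-\sum\pi_j$. By the definition of $U_j$, we have $\int\pi_jh\ge-\ep_1\int\pi_j\hat e$. Therefore $\int Wh\le-\ep E/2$, and \eqref{low} gives $\int_{\B_1}W\omega|u|^{p+1}\ge\ep E/2$.

We say that $j$ is {\it negative} at $z$ if $h_j(z)\le-\frac{\ep_1}2e_j(z)$. The function $h_j/e_j$ is $C/\rho_j$-Lipschitz. So if $j$ is not negative at $z$, then $\B(z,c\rho_j)\subset U_j$, and $W_j(z)\le(1-c)W_{j-1}(z)$. Let $A_0$ be the set of the points of $\B_1$ at which all indices are negative, with at most $n_1$ exceptions. Since $W\le(1-c)^{n_1}$ on $\B_1\setminus A_0$, we can choose $n_1$ so that
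\begin{equation}\label{A0}
\int_{A_0}\omega|u|^{p+1}\ge\ep E/4 .
\end{equation}
We call a set {\it small} if the integral of $|u|^{p+1}$ over it is at most $\ep E/32$. The set $A$ will be obtained by removing four small sets from $A_0$. This will give the first part of \eqref{A1}.

\step{Step 3: Flat scales.}
Put $\kappa=b^{-m}$ and
\[
\beta_j(z)=\min_{|Q|\le C_0}\ \frac1{e_j(z)}\int\phi_{j,z}\,|S_{j+m}-Qe_{j+m}| ,
\]
where $Q$ is a constant form. From the identity $\frac{1+\kappa^2\xi^2}{1+\xi^2}=\kappa^2+\frac{1-\kappa^2}{1+\xi^2}$ on the Fourier side, we see that $\phi_j=k_j*\phi_{j+m}$, where $k_j$ is a probability measure and $k_j\ge2^{-d}\phi_j$. Choosing $Q=\bar S_j(z)$ and using the Cauchy-Schwarz inequality, we get
\begin{align*}
\int e_j\beta_j^2&\le C\iint|\bar S_{j+m}(z-y)-\bar S_j(z)|^2e_{j+m}(z-y)\,k_j(dy)\,dz\\
&=C\Big(\int|\bar S_{j+m}|^2e_{j+m}-\int|\bar S_j|^2e_j\Big).
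\end{align*}
The sum over $j$ telescopes. Moreover $\beta_j(y)\le C\beta_j(z)$ if $|y-z|\le\rho_j$. Hence $\sum_j\int\hat e\beta_j^2\le CmE$.

We say that $j$ is {\it flat} at $z$ if $j\ge m$ and $\beta_j(z)\le\kappa$. For a suitable $n_2$, the points with more than $n_2$ non-flat indices form a small set. This is the first set that we remove.

Assume that $j$ is flat at $z$. If $|w|\le\phi_{j,z}$ and $\rho_j|\partial w|\le\Lambda\phi_{j,z}$ with $\Lambda\ge1$, then
\begin{equation}\label{flat}
\Big|\int w\,\big(\hat S-\bar S_j(z)\hat e\big)\Big|\le C\Lambda\kappa\,e_j(z).
\end{equation}
Indeed, $|w-\phi_{j+m}*w|\le C\Lambda\kappa\phi_{j,z}$, which gives \eqref{flat} with the minimizer $Q$ in place of $\bar S_j(z)$. The choice $w=\phi_{j,z}$ then shows that $|Q-\bar S_j(z)|\le C\kappa$.

\step{Step 4: The averaged tensor at a good scale.}
We say that $j$ is {\it good} at $z\in\B_1$ if it is negative and flat, and if $\E_j(z)>K$. We claim that in this case
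\begin{equation}\label{good}
\bar S_j(z)(L,L)\ge\ep_2,\quad\mbox{and $\bar S_j(z)$ has three singular values}\ \ge\ep_2 .
\end{equation}
Let $\tilde\psi$ be a standard mollification of $\psi$ at the scale $\sqrt\kappa\rho_j$, and let $\tilde\omega=\partial_t\tilde\psi\in[0,1]$. On $\B_2$, we have
\[
|\psi-\tilde\psi|\le C\sqrt\kappa\rho_j,\qquad\rho_j|\partial\tilde\omega|\le C/\sqrt\kappa,\qquad|D\tilde\psi-\tilde\omega L|\le\theta .
\]
We apply \eqref{cons} to $\zeta=\phi_{j,z}\chi(\psi-\tilde\psi)$, and then \eqref{flat} to $w=\phi_{j,z}\chi\tilde\omega$. This gives
\[
h_j(z)=\bar S_j(z)(X,L)\int\phi_{j,z}\chi\tilde\omega\,\hat e+O\big((\sqrt\kappa+\theta)e_j(z)\big).
\]
The integral lies in $[0,e_j(z)]$. So $\bar S_j(z)(X,L)\le-\ep_1/4$ if $\kappa$ and $\theta$ are small.

Next, $\bar S_j(z)$ has the form \eqref{form}, with bounded averages $\bar P\ge0$, $\bar\mu\ge0$ and $\bar\LL$. By \eqref{lag} with $\zeta=\zeta_0\phi_{j,z}$, Jensen's inequality and \eqref{tail},
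\[
|\bar\LL|\le C\E_j(z)^{-1/q}+C\rho_j^3\le CK^{-1/q}+C\kappa .
\]
By Lemma \ref{alg} and compactness, there is $\ep_2>0$, depending only on $\ep_1$, such that \eqref{good} holds as soon as $|\bar\LL|\le\ep_2$. We fix $K\ge1$ accordingly.

\step{Step 5: At a good scale, the energy spreads in three directions.}
Let $j$ be good at $z$. By \eqref{good}, there are orthonormal vectors $V_1,V_2,V_3$, and vectors $Y_i$ with $|Y_i|\le1/\ep_2$, such that $V_i\cdot\partial f=\bar S_j(z)(Y_i,Df)$ for all $f$. Let $|s|\le1$ be supported in $\B(z,8\rho_j)$, and put $f=\phi_{j+1}*s$. The derivatives of order at most 2 of $\exp(-|z|_1)$ are measures with exponential decay, so
\[
|f|+\rho_{j+1}|\partial f|+\rho_{j+1}^2|\partial^2f|\le C\rho_j^d\phi_{j,z}.
\]
We apply \eqref{flat} to the components of $\partial f$, suitably normalized, with $\Lambda=b$. We also apply \eqref{cons} to $\zeta_0f$, and use \eqref{tail}. We obtain
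\[
\Big|\int\hat e\,V_i\cdot\partial f\Big|\le C(b^2\kappa+b\rho_j^3)\rho_j^{d-1}e_j(z)\le C\rho_j^{d-1}e_j(z).
\]
By duality, and since $\int\hat e|f|\le C\rho_j^de_j(z)$, the function $F(y)=e_{j+1}(z+\rho_jy)/e_j(z)$ satisfies
\[
\int_{\B_8}\Big(F+\sum_{i=1}^3|V_i\cdot\partial F|\Big)\le C .
\]
Write $y=(y',y'')\in\R^3\times\R^{d-3}$, with $y'$ along the $V_i$ (there is no $y''$ if $d=3$). Let $F^*(y'')$ be the norm of $F(\cdot,y'')$ in $L^{3/2}(|y'|<3)$. By the Sobolev inequality in $\R^3$, $\int_{|y''|<4}F^*\le C$. By \eqref{harn}, $F^*$ changes by a bounded factor over a distance $1/b$. So $F^*\le Cb^{d-3}$ for $|y''|<3$, and
\begin{equation}\label{32}
\int_{\B_3}F^{3/2}\le Cb^{(d-3)/2}.
\end{equation}

Let $\gamma=\alpha/20$. We say that $j$ is {\it exceptional} at $z$ if it is good and $e_{j+1}(z)>b^{d-3+\gamma}e_j(z)$. Let $O_j$ be the set of these $z$. If $z\in O_j$, then $e_{j+1}\ge cb^{d-3+\gamma}e_j(z)$ on the $\rho_{j+1}$-neighborhood of $O_j\cap\B(z,\rho_j)$. Thus \eqref{harn} and \eqref{32} give $\hat e(O_j\cap\B(z,\rho_j))\le Cb^{-\gamma/2}\rho_j^de_j(z)$. Summing over a $\rho_j$-net of $O_j$, we find
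\begin{equation}\label{exc}
\hat e(O_j)\le Cb^{-\gamma/2}E .
\end{equation}

\step{Step 6: Bound on the amplitude.}
Let $j_*=\lceil(2+\alpha-5\gamma)^{-1}\log_bE\rceil$. By \eqref{exc}, the points with more than $\gamma j_*$ exceptional indices in $[1,j_*]$ form a set of $\hat e$-measure at most $Cb^{-\gamma/2}E$. For large $b$, this is a second small set, and we remove it.

For $z\in\B_1$, let $j_0(z)$ be the first index such that $\E_j(z)\le K$. It exists by \eqref{mono}. Since $\E_j\ge c\rho_j^qE$, it tends to infinity with $E$, uniformly in $z$. We claim that $j_0(z)\le j_*$ at every remaining point of $A_0$. Otherwise, all indices $j\le j_*$ are good and not exceptional, apart from at most $n_1+n_2+\gamma j_*$ of them. Using $e_{j+1}\le b^de_j$ for the latter, and $q-d+3=2+\alpha$, we get
\[
K<\E_{j_*}(z)\le Cb^{d+3n_1+3n_2}\,E\,b^{-(2+\alpha-4\gamma)j_*}.
\]
This is impossible for large $E$, and the claim follows.

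Let $\mathcal X_j$ be a $\rho_j$-net of $\{j_0=j\}$. For $z\in\mathcal X_j$, we have $\E(\B(z,\rho_j))\le CK$. By Lemma \ref{point}, the integral of $|u|^{p+1}$ over $\B(z,\rho_j)\cap\{|u|>R_0\rho_j^{-2/(p-1)}\}$ is at most $CR_0^{-\sigma_0}\rho_j^{d-q}$. On the other hand, $\E_{j-1}\ge cK$ on $\B(z,\rho_j)$, so \eqref{pack} gives $\sum_j\rho_j^{d-q}\#\mathcal X_j\le Cb^qE$. Taking $R_0$ large and removing a third small set, we may assume that
\begin{equation}\label{amp}
|u(z)|\le R_0\,\rho_{j_0(z)}^{-2/(p-1)} .
\end{equation}
In particular $|u(z)|^{p-1}\le R_0^{p-1}b^2E^{8/(8+3\alpha)}$. As $\frac8{8+3\alpha}<1-\frac\alpha4$, this gives the second part of \eqref{A1} for large $E$.

\step{Step 7: Choice of a good scale close to $j_0$.}
Put $J=2(n_1+n_2)+4$ and $K_1=Kb^{(q+1)J}$. We may assume that $j_0>J$ on $\B_1$. On the $\rho_j$-neighborhood of $\{j_0=j,\ \E_{j-J}>K_1\}$, we have $e_j\le CK\rho_j^{-q}$ and $\E_{j-J}\ge cK_1$. By \eqref{harn} and \eqref{pack},
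\[
\hat e\big(\{z\in\B_1\,|\,\E_{j_0(z)-J}(z)>K_1\}\big)\le CKb^{qJ}E/K_1\le CE/b .
\]
This is the fourth small set. What remains of $A_0$ is our set $A$.

Let $z\in A$. The $J-1$ ratios $\E_j(z)/\E_{j+1}(z)$ with $j_0-J\le j\le j_0-2$ are larger than 1, and their product is at most $b^{(q+1)J}$. So at most $J/2$ of them exceed $b^{2q+2}$. By the choice of $J$, one of the other indices $j$ is good. It satisfies $e_{j+1}(z)\ge b^{-q-2}e_j(z)$. Using \eqref{out}, we obtain for large $b$
\begin{equation}\label{tight}
\int_{\B(z,\rho_j)}\phi_{j,z}\,\hat e\ge b^{-q-d-3}e_j(z),\qquad K<\E_j(z)\le K_1 .
\end{equation}
Thus $A=\bigcup_{j\le j_*}A_j$, where $A_j$ is the set of the $z\in A$ such that $j$ is good, $j_0(z)-J\le j<j_0(z)$, and \eqref{tight} holds.

\step{Step 8: Proof of \eqref{A2}.}
Let $\varphi$ be as in the statement, and let $z\in A_j$. We first show that every level set of $\varphi$ passing near $z$ carries a definite flux. Let $\Phi$ and $\Sigma$ be the images under $\tilde\varphi=(\varphi-\varphi(z))/\rho_j$ of the nonnegative measures
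\[
e_j(z)^{-1}\zeta_0\,\phi_{j,z}\,S(D\varphi,D\varphi)\qquad\mbox{and}\qquad e_j(z)^{-1}\phi_{j,z}\,\hat e .
\]
The conservation law with $X=D\varphi$ and $\zeta=\zeta_0\phi_{j,z}f(\tilde\varphi)$ gives $|\int f'd\Phi|\le C\int|f|d\Sigma$. So $\Phi$ is a function of bounded variation, with $|\Phi'|\le C\Sigma$. Since $\Sigma$ is a probability measure, $0\le\Phi\le C$.

Put $\delta=\sqrt\kappa+\theta$. By \eqref{flat} and \eqref{tail},
\[
\Big|\int f\Phi-\bar S_j(z)(L,L)\int f\,d\Sigma\Big|\le C\delta\quad\mbox{if }|f|\le1\mbox{ and }|f'|\le\kappa^{-1/2}.
\]
Together with \eqref{good}, this gives $\Sigma(I)\le C\int_I\Phi+C\delta$ for every compact interval $I$. Hence, for almost all $s,s'$,
\[
\Phi(s')\le\Phi(s)+C\Big|\int_s^{s'}\Phi\Big|+C\delta .
\]
By \eqref{tight} and Gronwall's lemma, we have for almost every $s\in[-2,2]$
\[
b^{-q-d-3}\le\Sigma([-2,2])\le C\int_{-2}^2\Phi+C\delta\le C(\Phi(s)+\delta).
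\]
We now fix $m$ large and $\theta$ small in terms of $b$, so that $\Phi$ has a positive lower bound on $[-2,2]$. From here on, constants may depend on all the parameters, but not on $E$. We have shown that, if $\varphi(z)\in I$ and $|I|\le\rho_j$, then
\begin{equation}\label{lowflux}
\rho_j^{-q-1}|I|\le C\int_{\B_3\cap\{\varphi\in I\}}\phi_{j,z}\,S(D\varphi,D\varphi).
\end{equation}

It is enough to prove \eqref{A2} when $|I|\le\rho_{j_*}$. Let $\mathcal Y_j$ be a $\rho_j$-net of $A_j\cap\{\varphi\in I\}$. By \eqref{amp}, $|u|^{p+1}\le C\rho_j^{-q}$ on $A_j$. Since $\partial_t\varphi=1$, the set $\B(z,\rho_j)\cap\{\varphi\in I\}$ has measure at most $C\rho_j^{d-1}|I|$. So \eqref{lowflux} gives
\[
\int_{A\cap\{\varphi\in I\}}|u|^{p+1}\le C\int_{\B_3\cap\{\varphi\in I\}}\Big(\sum_j\sum_{z\in\mathcal Y_j}\rho_j^d\phi_{j,z}\Big)S(D\varphi,D\varphi).
\]
The double sum is bounded outside $\B_2$, by the decay of $\phi_j$. To bound it on $\B_2$, take $K'=K$ in \eqref{psi}. By \eqref{tight}, $\Psi_j(z)\ge c$ for $z\in\mathcal Y_j$. Hence $\rho_j^d\phi_{j,z}(y)\le C\Psi_j(y)\exp(-|y-z|_1/2\rho_j)$, and the double sum is at most $C\sum_j\Psi_j(y)\le C$. Estimate \eqref{A2} now follows from \eqref{flux}. This ends the proof of Proposition \ref{key}. \Box

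\subsection{An instability criterion}

\no{\it Proof of part ii) of Proposition \ref{pro}}: Assume that it fails. Then there are $u_n$ and $v_n$ as in the statement, with $E_n\to\infty$ and $\int_{\B_2}|u_n|^{p-1}v_n\le E_n^M$.

\step{Step 1: Reduction to a constant tensor.}
After extraction, the vectors and the cutoffs in \eqref{sl} converge. The measures $E_n^{-1}\partial u_n\otimes\partial u_n$ and $E_n^{-1}|u_n|^{p+1}$ converge weakly in $\B_4$. By \eqref{lag}, $E_n^{-1}\LL[u_n]\to0$ in the sense of distributions. Hence
\[
E_n^{-1}e[u_n]\rightharpoonup\nu,\qquad E_n^{-1}S[u_n]\rightharpoonup\bar S\nu,\qquad\bar S\in\mathcal C\ \ \nu\mbox{-a.e.},\qquad\int\chi\bar S(X,L)\,d\nu\le-\ep .
\]
By a theorem of Preiss \cite[Theorem 2.5]{P}, at $\nu$-almost every $z_0$ there are $r_i\to0$ and $c_i>0$ such that $c_i\,\nu(z_0+r_i\,\cdot)$ converges weakly to a nonzero Radon measure $\nu_0$ on $\R^d$. We choose such a point $z_0\in\B_1$ which is also a Lebesgue point of $\bar S$ with respect to $\nu$, and where $S_0=\bar S(z_0)$ satisfies $S_0(X,L)<0$. Consider
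\[
u=r_i^{\frac2{p-1}}u_{n_i}(z_0+r_i\,\cdot),\qquad v=v_{n_i}(z_0+r_i\,\cdot),\qquad E=r_i^{q-d}E_{n_i}/c_i ,
\]
where we omit the index $i$ on the left. If $n_i$ grows fast enough, then $E\to\infty$, $E_{n_i}\le E^2$, $r_i^{2-d}\le E$, and
\begin{equation}\label{conv}
e/E\rightharpoonup\nu_0,\qquad S/E\rightharpoonup S_0\nu_0\qquad\mbox{on }\R^d .
\end{equation}
On any fixed ball and for large $i$, the inequalities \eqref{super} hold, and
\begin{equation}\label{contra}
\int|u|^{p-1}v\le E^{2M+1}.
\end{equation}

Let $\Pi$ be as in Lemma \ref{alg}. Passing to the limit in \eqref{cons}, we see that $\nu_0$ is invariant under the translations of $\Pi$. By the same lemma, we may assume that $X,L\in\Pi$, and we fix a timelike $Y\in\Pi$ with $Y^0=1$. After a translation, $0\in{\rm supp}\,\nu_0$.

We will show that for every $k$, the integral of $|u|^{p-1}v$ over some fixed ball is at least $cE^{k\alpha/4}$ for large $i$. This contradicts \eqref{contra}. Since $p>3$, the second part of \eqref{A1} implies
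\begin{equation}\label{gain}
|u|^{p-1}\ge E^{\frac\alpha4-1}|u|^{p+1}\quad\mbox{on }A .
\end{equation}

\step{Step 2: The case $N=2$.}
Let $\B^k=\B(k\ell Y,1)$. We take $\ell$ so large that $G(z-z')\ge c>0$ for all $z\in\B^{k+1}$ and $z'\in\B^k$. By \eqref{conv} and the invariance of $\nu_0$, Proposition \ref{key} applies in each $\B^k$, with $D\psi=L$ and a fixed multiple of $E$. By \eqref{A1} and \eqref{gain}, $\int_{\B^k}|u|^{p-1}\ge cE^{\alpha/4}$. Using \eqref{super} and an induction, we get $v\ge c_kE^{k\alpha/4}$ on $\B^k$, and the claim follows.

\step{Step 3: The case $N=3$.}
Now $G=\delta(t-|x|)/(4\pi|x|)$, so a perturbation is amplified only if its light cones meet the potential. This is the purpose of the weight $\omega$ in Proposition \ref{key}. Put
\[
a=-g(Y,L)\in(0,2),\qquad R_k=(30/a)^k,\qquad\B^k=\B(k\ell L,R_k),
\]
where $\ell$ is a large constant. Let $\chi_k$ be a smooth cutoff for $\B^k$, equal to 1 on $\frac12\B^k$. We prove the following by induction on $k\ge0$.

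\smallskip

\no{\it There are $c_k,C_k>0$ independent of $\ell$ such that, for $\ell$ large and then $i$ large, there is a Lipschitz function $\psi_k$ on $4\B^k$ which satisfies, with $\omega_k=\partial_t\psi_k$,}
\begin{gather}
|\nabla\psi_k|\le\omega_k\le1,\qquad|D\psi_k-\omega_kL|\le C_k/\ell,\qquad v\ge c(k,\ell)E^{k\alpha/4}\omega_k,\label{ind1}\\
\int\chi_kS(X,D\psi_k)\le-c_kE.\label{ind2}
\end{gather}

For $k=0$, we take $\psi_0$ linear with $D\psi_0=L$, and use \eqref{conv}. Assume that the statement holds for $k$. Since $\nu_0$ is invariant along $L$, we have $e(4\B^k)\le C_k'E$ for large $i$, with $C_k'$ independent of $\ell$. So, after scaling, Proposition \ref{key} applies in $\B^k$ with a value of $\ep$ independent of $\ell$. Its number $\theta$ is then also independent of $\ell$, and we take $\ell$ large in terms of $\theta$ and $k$. Let $A\subset\B^k$ be the resulting set, and put
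\[
s=c_k'E^{-1}\omega_k|u|^{p+1}\one_A ,
\]
with $c_k'>0$ small and independent of $\ell$. By \eqref{A1}, \eqref{gain} and \eqref{ind1},
\begin{equation}\label{src}
\int s\ge c_k'',\qquad|u|^{p-1}v\ge c'(k,\ell)E^{(k+1)\alpha/4}s,
\end{equation}
where $c_k''>0$ is independent of $\ell$. For $z=(t,x)\in4\B^{k+1}$ and $z'=(t',x')\in\B^k$, define
\[
\varphi_{z'}(z)=t-t'-|x-x'|,\qquad\psi_{k+1}(z)=\int s(z')\,\one_{\{\varphi_{z'}(z)\ge0\}}\,dz' .
\]
For fixed $x$, the function $\varphi(z')=t'+|x'-x|$ becomes a null phase when $4\B^k$ is scaled to $\B_4$, and $D\varphi=L+O(1/\ell)$. So by \eqref{A2} and the choice of $c_k'$, $\psi_{k+1}$ is nondecreasing and $1$-Lipschitz in $t$. Moreover, in the sense of measures,
\[
D\psi_{k+1}=\int s(z')\,\delta(\varphi_{z'})\,D\varphi_{z'}\,dz',\qquad D\varphi_{z'}\in\NN,\qquad D\varphi_{z'}=L+O(1/\ell).
\]
This gives the first two properties in \eqref{ind1}. As $|x-x'|\le2\ell$, it also gives $G*s\ge\omega_{k+1}/(8\pi\ell)$. The third property then follows from \eqref{super} and \eqref{src}.

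It remains to prove \eqref{ind2}. By \eqref{cons},
\[
\int\chi_{k+1}S(X,D\psi_{k+1})=\int s(z')\,\Xi(z')\,dz',\qquad\Xi(z')=-\int_{\{\varphi_{z'}\ge0\}}S(X,D\chi_{k+1}).
\]
On $\B^{k+1}$, we have $a/2\le Y\cdot\partial\varphi_{z'}\le2$. Since $\nu_0$ is invariant along $Y$, it does not charge the cones $\{\varphi_{z'}=0\}$. Hence, by \eqref{conv} and the compactness of $\overline{\B^k}$, $\Xi(z')/E$ converges uniformly in $z'$ to
\[
\Xi_0(z')=-\int_{\{\varphi_{z'}\ge0\}}S_0(X,D\chi_{k+1})\,d\nu_0=\lim_{\delta\to0}\frac1\delta\int_{\{0<\varphi_{z'}<\delta\}}\chi_{k+1}S_0(X,D\varphi_{z'})\,d\nu_0 .
\]
For large $\ell$, we have $S_0(X,D\varphi_{z'})\le\frac12S_0(X,L)<0$. On the unit ball concentric with $\B^{k+1}$, we have $|\varphi_{z'}|\le3R_k$. So each line $y+\sigma Y$ through a point $y$ of this ball crosses $\{0<\varphi_{z'}<\delta\}$ inside $\frac12\B^{k+1}$, for $\sigma$ in an interval of length at least $\delta/2$. By the invariance of $\nu_0$,
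\[
\Xi_0(z')\le c\,S_0(X,L)\,\nu_0(\B_1)<0,
\]
with $c$ independent of $\ell$ and $z'$. Together with \eqref{src}, this proves \eqref{ind2} for $k+1$.

Thus \eqref{src} holds for every $k$, in contradiction with \eqref{contra}. This ends the proof of Proposition \ref{pro}. \Box

\section{\bf Proof of Theorems \ref{t1} and \ref{t2}}

We first show that the blow-up rate is governed by the superluminal balls alone. Let $\mathcal F$ be the countable family of the balls $\B(z,\rho)$ with $\rho\in2^{\mathbb Z}$ and $z\in\frac\rho d\mathbb Z^d$. Let $x_0$ satisfy \eqref{nc}, and let $1<R<1/\delta_0$. With $\tau=T(x_0)-t$ and $\tau_0=T(x_0)/2$, put
\[
\Omega=\{0<\tau<\tau_0,\ |x-x_0|<R\tau\}.
\]

\begin{pro}\label{cone}
For every $k_0\ge0$, there is $\ep=\ep(R,k_0)>0$ with the following property. Assume that for some $\sigma\ge0$ and $C_1$, every $\ep$-superluminal ball $\B=\B(z,\rho)\in\mathcal F$ with $4\B\subset\Omega$ satisfies
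\begin{equation}\label{hyp}
\E(\B)\le C_1\,\tau(z)^{-\sigma}\big(\tau(z)/\rho\big)^{k_0}.
\end{equation}
Then $\M_{x_0}(t)=O(\tau^{-C\sigma})$ as $\tau\to0$, where $C$ depends only on $N$ and $p$.
\end{pro}

\no{\it Proof}: Let $R'=(1+R)/2$ and $k=k_0+d+2$. Take a nonincreasing $C^2$ function $H$, equal to 1 on $[0,R']$, positive on $[0,R)$, and equal to $(R-y)^k$ for $y$ close to $R$. For small $r>0$, define
\[
\zeta=\Big(\frac\tau r\Big)^{\alpha/2}\Big(1-\frac r{2\tau}\Big)^kH\Big(\frac{|x-x_0|}\tau\Big)\quad\mbox{on }\Omega_r=\{\tau>r/2,\ |x-x_0|<R\tau\},
\]
and $\zeta=0$ elsewhere. Let $w=-\partial_t\zeta$, and let $\varrho$ be the distance to the complement of $\Omega_r$. A direct computation gives, uniformly in $r$,
\begin{equation}\label{w}
c\,\frac\zeta\varrho\le w\le C\,\frac\zeta\varrho,\qquad|\partial^2\zeta|\le C\frac w\varrho,\qquad|\nabla\zeta|\le\frac w{R'},\qquad\zeta\le C\Big(\frac\tau r\Big)^{\alpha/2}\Big(\frac\varrho\tau\Big)^k .
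\end{equation}
Choose $c_1>0$ with $(1-c_1)R'>1$. Then $n=\nabla\zeta/((1-c_1)w)$ stays in a compact subset of the open unit ball of $\R^N$. If $\mathcal P$ is the Poisson kernel of that ball, we have
\begin{equation}\label{dec}
-D\zeta=c_1w\,\partial_t+(1-c_1)\int_{|\vartheta|=1}w\,\mathcal P(n,\vartheta)\,(1,\vartheta)\,d\vartheta .
\end{equation}

Let $\xi(\tau)\in[0,1]$ be equal to 1 for $\tau\le\tau_0/4$ and to $0$ for $\tau\ge\tau_0/2$, with $|\xi'|\le C/\tau_0$. Below, $C_u$ denotes constants which may depend on $u$, $\ep$, $\sigma$ and $C_1$, but not on $r$. The quantity $\mathcal J=\int_\Omega we$ is finite, because $\Omega\cap\Omega_r$ is relatively compact in the interior of $D_u$. By \eqref{cons} applied to $\xi\zeta$,
\begin{equation}\label{en}
\Big|\int\xi\,S(\partial_t,D\zeta)\Big|\le C_ur^{-\alpha/2}.
\end{equation}

We insert \eqref{dec} into \eqref{en}, and begin with the first term. If $\frac1{p+1}<s<\frac12$, then $S(\partial_t,\partial_t)-s\LL\ge ce$. By \eqref{lag}, \eqref{w} and Young's inequality, it follows that
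\begin{equation}\label{coer}
\int\xi w\,S(\partial_t,\partial_t)\ge c\mathcal J-C\int_\Omega w\varrho^{-q}-C_ur^{-\alpha/2}.
\end{equation}

For the second term, take a Whitney covering of $\Omega_r$ by balls $\B=\B(z,\rho)\in\mathcal F$ with $c\varrho(z)\le\rho\le\varrho(z)/100$, such that the balls $4\B$ have bounded overlap. Let $(\chi_\B)$ be an associated partition of unity. Only balls with $4\B\subset\Omega$ meet the support of $\xi$. By \eqref{w}, $w$ is comparable to $w(z)$ on $4\B$, and $\xi\chi_\B w\mathcal P(n,\vartheta)$ is $Cw(z)$ times a cutoff for $\B$. So a ball which is not $\ep$-superluminal contributes at least $-C\ep\,w(z)e(4\B)$. The other balls contribute at least $-Cw(z)\rho^{d-q}\E(\B)$, which we bound by \eqref{hyp}. Summing over the balls, and using \eqref{en} and \eqref{coer}, we obtain
\[
c\mathcal J\le C\ep\mathcal J+C_u\int_\Omega w\varrho^{-q}\tau^{-\sigma}(\tau/\varrho)^{k_0}+C_ur^{-\alpha/2}.
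\]
Here $c$ and $C$ depend only on $R$ and $k_0$, and we fix $\ep=c/(2C)$. By \eqref{w} and the choice of $k$,
\[
\mathcal J\le C_u\int_{r/2}^{\tau_0}\Big(\frac\tau r\Big)^{\alpha/2}\tau^{N-1-q-\sigma}d\tau+C_ur^{-\alpha/2}\le C_ur^{-\alpha-\sigma}.
\]
Since $w\ge c/r$ on $U=\{r<\tau<4r,\ |x-x_0|<R'\tau\}$, this means that $r^{q-d}e(U)\le C_ur^{-\sigma}$. Finally, we cover $\{\tau=2r,\ |x-x_0|\le2r\}$ by a bounded number of balls $\B$ of radius $cr$ with $4\B\subset U$, and apply Lemma \ref{point} in each of them. \Box

\bigskip

\no{\it Proof of Theorem \ref{t2}}: Let $k_0=4d/\alpha$, and let $\ep$ be given by Proposition \ref{cone}. Let $\B=\B(z,\rho)$ be $\ep$-superluminal, with $4\B\subset\Omega$. By part i) of Proposition \ref{pro} and \eqref{L2},
\[
\E(\B)^{\alpha/4}\le C+C\rho^{\frac4{p-1}-d}\int_\B u^2\le C\big(\tau(z)/\rho\big)^d .
\]
So \eqref{hyp} holds with $\sigma=0$. \Box

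\bigskip

For Theorem \ref{t1}, we need two elementary facts. The first one is a test function estimate:
\begin{equation}\label{test}
\mbox{if }\ (\partial_t^2-\Delta)v\ge c|v|^p-C\ \mbox{ on }\B_4,\ \mbox{ then }\ \int_{\B_2}|v|^p+\int_{\B_2}(\partial_t^2-\Delta)v\le C',
\end{equation}
where $C'$ depends only on $c$ and $C$. To see this, multiply by $\zeta=\zeta_0^{2p/(p-1)}$, integrate by parts, and use $|\partial^2\zeta|\le C\zeta^{1/p}$ with H\"older's inequality. The second one is the comparison principle in the energy space.

\begin{lem}\label{comp}
Let $N\le3$, and let $u,\tilde u$ be two solutions of \eqref{eq}. Assume that the free evolution $v_0$ of the difference of their data is nonnegative. Then, on $D_u\cap D_{\tilde u}$, the function $v=\tilde u-u$ satisfies
\[
v\ge0,\qquad v=v_0+G*(Vv),\qquad V\ge c_0\big(|u|^{p-1}+v^{p-1}\big),
\]
where $V=p\int_0^1|u+sv|^{p-1}ds$ and $c_0=c_0(p)>0$.
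\end{lem}

\no{\it Proof}: The identity is Duhamel's formula, and the bound on $V$ follows by homogeneity. Since $G\ge0$, the negative part of $v$ satisfies $v_-\le G*(Vv_-)$. We work in a compact backward light cone contained in both domains. Assume that $v_-=0$ there up to some time $t_1\ge0$, and take the norms on the part of the cone where $t_1\le t\le t_1+\delta$. For $N=3$, the Strichartz inequality gives
\[
\|v_-\|_{L^5L^{10}}\le C\|V\|_{L^{5/4}L^{5/2}}\|v_-\|_{L^5L^{10}} .
\]
Here $V\le C(1+u^4+\tilde u^4)$, and $u,\tilde u\in L^5L^{10}$ on the whole cone. For $N=2$, the energy and Sobolev inequalities give $\|v_-\|_{L^\infty L^4}\le C\|V\|_{L^1L^4}\|v_-\|_{L^\infty L^4}$, and $V\in L^\infty L^4$. In both cases, the norm of $V$ is small for some $\delta>0$ independent of $t_1$. Hence $v_-=0$ in the whole cone. \Box

\bigskip

\no{\it Proof of Corollary \ref{c3}}: Let $1<\tilde R<R$. We cover $\{r<\tau<2r,\ |x-x_0|<\tilde R\tau\}$ by a bounded number of balls of radius $cr$, and rescale each of them to $\B_1$. The rescaled solution is bounded from below on $\B_4$, so $(\partial_t^2-\Delta)u\ge|u|^p-C$ there. By \eqref{test}, it is bounded in $L^p(\B_2)$. Since $p>p_c\ge2$, we get \eqref{L2} with $\tilde R$, and Theorem \ref{t2} applies. The last assertion follows from Lemma \ref{comp}, by comparison with the zero solution. \Box

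\bigskip

\no{\it Proof of Theorem \ref{t1}}: For $n\ge1$, let $\mathcal F_n$ be the set of the balls $\B\in\mathcal F$ such that $4\B\subset\{1/n<t<n,\ |x|<n\}$. For $\B\in\mathcal F_n$ of radius $\rho$, put
\[
\mathcal Z_n(\B)=\big\{\lambda\in\R\ \big|\ \mbox{for $u_\lambda$, $\B$ is $\tfrac1n$-superluminal and }\E(\B)\ge\rho^{-1/n}\big\}.
\]

\step{The sets $\mathcal Z_n(\B)$ are very short.}
Let $\lambda<\lambda'$ belong to $\mathcal Z_n(\B)$. Both solutions are defined on $4\B$. The free evolution of $(0,u_*)$ is nonnegative, and it is at least some $c_n>0$ on $4\B$. We rescale $\B$ to $\B_1$, and denote by $u$ and $v$ the rescaled versions of $u_\lambda$ and $u_{\lambda'}-u_\lambda$. By Lemma \ref{comp}, the function $v/a$ satisfies \eqref{super}, where
\[
a=c_n(\lambda'-\lambda)\rho^{2/(p-1)} .
\]
Given $M$, part ii) of Proposition \ref{pro} gives $\int_{\B_2}|u|^{p-1}v\ge a\rho^{-M/n}$ for small $\rho$. On the other hand, $(\partial_t^2-\Delta)v\ge c_0(|u|^{p-1}v+v^p)$, so \eqref{test} bounds the same integral by a constant. As $M$ is arbitrary, we conclude that for every $M'$,
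\begin{equation}\label{diam}
{\rm diam}\,\mathcal Z_n(\B)\le\rho^{M'}\quad\mbox{if }\rho\le\rho(n,M').
\end{equation}

\step{The exceptional set.}
Let $\mathcal Z_n$ be the set of the $\lambda$ which belong to $\mathcal Z_n(\B)$ for infinitely many $\B\in\mathcal F_n$, and let $\mathcal Z=\bigcup_n\mathcal Z_n$. The family $\mathcal F_n$ contains at most $C_n\rho^{-d}$ balls of each dyadic radius $\rho$. By \eqref{diam}, for every $s>0$, the sum of $({\rm diam}\,\mathcal Z_n(\B))^s$ over the balls of radius less than $r$ tends to $0$ with $r$. So each $\mathcal Z_n$ has Hausdorff dimension zero, and the same is true of $\mathcal Z$.

\step{Conclusion.}
Let $\lambda\notin\mathcal Z$, and let $x_0$ be any non-characteristic point of $u_\lambda$. Fix $R\in(1,1/\delta_0)$, and let $\ep(R,1)$ be given by Proposition \ref{cone}. Take $n$ so large that $1/n\le\ep(R,1)$ and $\Omega\subset\{1/n<t<n,\ |x|<n\}$. Since $\lambda\notin\mathcal Z_n$, all the $\ep(R,1)$-superluminal balls of $\mathcal F_n$, except finitely many, satisfy $\E(\B)\le\rho^{-1/n}$. So \eqref{hyp} holds with $k_0=1$ and $\sigma=1/n$, and
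\[
\M_{x_0}(t)=O\big((T(x_0)-t)^{-C/n}\big).
\]
Since $n$ is arbitrarily large, this is the upper bound in \eqref{main}. The lower bound was recalled in the introduction. This ends the proof of Theorem \ref{t1}. \Box

\end{document}
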